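\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On the Topological Type of a Linear Chaotic Quantum Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the annihilation operator of the quantum harmonic oscillator, acting on the Schwartz space, is topologically conjugate to twice the backward shift on $\ell^2$. The same model governs all globally elliptic differential operators with polynomial coefficients on the line. Such an operator has a Li-Yorke pair if and only if it contains a copy of the model. It has a dense orbit if and only if it is conjugate to a product of $k\geq1$ copies, where $k$ is the winding number of its symbol.
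\end{abstract}

\section{Introduction}

In dimensionless variables, the wave function of a quantum harmonic oscillator obeys the Schr\"odinger equation
\[
i\psi_t=\tfrac12(-\psi_{xx}+x^2\psi).
\]
Its stationary states are the Hermite functions $\psi_0,\psi_1,\dots$, an orthonormal basis of $L^2=L^2(\R)$. They are linked by the annihilation and creation operators
\[
B=\frac1{\sqrt2}\Big(x+\frac d{dx}\Big),\quad B\psi_n=\sqrt n\,\psi_{n-1},
\qquad
B^*=\frac1{\sqrt2}\Big(x-\frac d{dx}\Big),
\]
which act continuously on the Schwartz space $F$.

Gulisashvili and MacCluer \cite{GM} proved that $(F,B)$ is chaotic in the sense of Devaney. Duan, Fu, Liu and Manning \cite{DFLM} proved that it is chaotic in the sense of Li-Yorke. By a parallel construction they did the same for the operators of Rolewicz \cite{Rol}, such as
\[
b:\ell^2\to\ell^2,\qquad b(a_0,a_1,\dots)=2(a_1,a_2,\dots).
\]
Their result on $B$ has been strengthened several times. Oprocha \cite{Op} obtained distributional chaos, Wu and Zhu \cite{WZ} showed that the separation of orbits can be as large as the metric allows, and Wu and Chen \cite{WC} obtained invariant scrambled sets of this kind. There are now general criteria for linear operators \cite{BBMP} and for weighted shifts on Fr\'echet sequence spaces \cite{WWC,BV,Pinto}. Particular polynomials in $B$ and $B^*$ have been studied as unbounded operators by Intissar \cite{Int}.

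These results establish chaotic properties one at a time, and they leave open which dynamical system $(F,B)$ is. The closest work known to us on that kind of question is by Hou, Liao and Cao \cite{HLC}, who classified the shifts with constant weight on $\ell^p$ up to topological conjugacy. The operator $B$ has unbounded weights, has every complex number as an eigenvalue, and acts on a space that is not normable.

In this paper we show that $(F,B)$ is nevertheless topologically conjugate to $(\ell^2,b)$. So the two examples of \cite{DFLM} are one system, and a single homeomorphism matches their periodic orbits, dense orbits, closed invariant sets and invariant measures. We then treat every elliptic polynomial $P$ in $B$ and $B^*$; in general $P$ is not a weighted shift. One Li-Yorke pair forces $P$ to contain the model and to have an invariant linear scrambled set with maximal separation. The operators $P$ with a dense orbit are classified by one integer. For instance, $B^m$ plus arbitrary terms of lower order is conjugate to a product of $m$ copies of $b$.

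\section{Topological Model of Operator $B$}

We begin with the notions to be used. Chaotic sets are understood as in \cite{DFLM}.

\medskip
\noindent{\bf Definition } Let $f$ be a continuous self-map of a metric space with metric $\rho$. Points $u,v$ form a \emph{Li-Yorke pair} if
\[
\liminf_{n\to\infty}\rho(f^nu,f^nv)=0<\limsup_{n\to\infty}\rho(f^nu,f^nv).
\]
A \emph{chaotic set} is an uncountable set of nonwandering, non-periodic points, any two of which form a Li-Yorke pair. The map is \emph{Li-Yorke chaotic} if it has a chaotic set. Maps $f$ and $g$ are \emph{conjugate} if $h\circ f=g\circ h$ for a homeomorphism $h$ between their phase spaces.
\medskip

For $u=\sum c_n\psi_n$ and $r\geq0$ put $p_r(u)=(\sum|c_n|^2(n+1)^r)^{1/2}$. The space $F$ consists of the $u$ for which all these norms are finite. It carries the metric
\[
\rho(u,v)=\sum_{r=0}^\infty2^{-r}\frac{p_r(u-v)}{1+p_r(u-v)},
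\]
in which its diameter is $2$. We write $b_k$ for twice the backward shift on $\ell^2(\C^k)$. This is the product of $k$ copies of $b$. It is classical that $b_k$ has dense periodic points and a residual set of points with dense orbit \cite{GP}.

We state the conjugacy theorem without reference to a basis, as Section 3 requires.

\begin{theorem}\label{model}
Let $T$ be a continuous linear operator on a complex Fr\'echet space $X$, and let $\|\cdot\|$ be a norm on $X$ given by an inner product. Assume that
\begin{itemize}
\item[(H1)] the seminorms $\|T^nu\|$, $n\geq0$, define the topology of $X$;
\item[(H2)] $N=\ker T$ has finite dimension $k\geq1$, and $\bigcup_n\ker T^n$ is dense in $X$;
\item[(H3)] there is a linear map $R:X\to X$ with $TR=I$ and $\|R^nu\|\leq C\eta^n\|u\|$ for all $u,n$, where $0<\eta<1$.
\end{itemize}
Then there is a homeomorphism $h:X\to\ell^2(\C^k)$ with $h(0)=0$ and $h\circ T=b_k\circ h$.
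\end{theorem}

\begin{corollary}\label{corB}
$(F,B)$ is conjugate to $(\ell^2,b)$.
\end{corollary}

\begin{proof}
Use the $L^2$ norm. Since $\|B^nu\|^2=\sum_j j(j-1)\cdots(j-n+1)|c_j|^2$, (H1) holds. The kernel of $B^n$ is spanned by $\psi_0,\dots,\psi_{n-1}$, which gives (H2) with $k=1$. The right inverse $R\psi_j=\psi_{j+1}/\sqrt{j+1}$ has $\|R^n\|=1/\sqrt{n!}$, which gives (H3).
\end{proof}

To prove the theorem, we describe a point by its successive distances from the spaces $\ker T^n$. Coordinates of this kind go back to Kadec's work on homeomorphisms of Banach spaces (see \cite{BP}), and differences of tail norms are used for shifts on $\ell^p$ in \cite{HLC}. Here the norm is replaced by a non-homogeneous gauge adapted to $T$.

\begin{proof}[Proof of Theorem \ref{model}]
\emph{Step 1: a scale of Hermitian forms.}
Take $\eta_1\in(\eta,1)$ and pass to the equivalent inner-product norm $(\sum_{n\geq0}\eta_1^{-2n}\|R^nu\|^2)^{1/2}$. After renaming, we may assume $\|Ru\|\leq\eta\|u\|$. By (H1), $R$ is continuous on $X$. So $E=I-RT$ is a continuous projection onto $N$, and $ER=0$. Fix $\theta\in(\eta^2,1)$ and put $A=(1-\eta^2/\theta)^{-1}$. By the Cauchy--Schwarz inequality,
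\[
Q_0(u):=\|u\|^2\leq(\eta\|Tu\|+\|Eu\|)^2\leq\theta\|Tu\|^2+A\|Eu\|^2=:Q_{-1}(u).
\]
Put $Q_t=(1+t)Q_0-tQ_{-1}$ for $-1\leq t\leq0$, and extend to all real $t$ by
\begin{align}
Q_{t-1}(u)&=\theta Q_t(Tu)+A\|Eu\|^2 &&(t\leq0),\label{down}\\
Q_{t+1}(v)&=\theta^{-1}\min\{Q_t(u):Tu=v\} &&(t\geq-1).\label{up}
\end{align}
On the fibre $Tu=v$, the right side of \eqref{down} has minimum $\theta Q_t(v)$, attained at $u=Rv$. Hence the definitions agree at the endpoints, and \eqref{up} holds for every real $t$. The minimum in \eqref{up} is attained at $(I-E_t)Rv$, where $E_t$ is the $Q_t$-orthogonal projection onto the finite-dimensional space $N$.

Induction over unit intervals now shows that each $Q_t$ is a positive definite Hermitian form, and that $Q_t(u)$ and $E_tu$ are jointly continuous in $(t,u)$. (For $E_t$, use the Gram matrix of a basis of $N$.) Both recursions preserve inequalities between forms, so $Q_t$ is nonincreasing in $t$. The forms $q_t=\theta^tQ_t$ therefore satisfy
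\begin{align}
q_t(u)&=q_t(E_tu)+q_{t+1}(Tu),\label{pyth}\\
q_{t+n}(v)&=\min\{q_t(u):T^nu=v\},\label{min}\\
q_s&\leq\theta^{s-t}q_t\qquad(s\geq t).\label{mono}
\end{align}
By \eqref{down}, $q_{-n}(u)\geq\|T^nu\|^2$. Together with \eqref{mono} and (H1), this shows that the increasing family $U_t=\{q_t\leq1\}$ is a base of neighbourhoods of $0$.

\medskip
\emph{Step 2: the map $h$.}
For $u\neq0$, the function $t\mapsto q_t(u)$ decreases strictly from $\infty$ to $0$. Let $\tau(u)$ be the point where it equals $1$. Put $V(u)=2^{\tau(u)}$ and $V(0)=0$. The sets $\{V<2^t\}=\{q_t<1\}$ and $\{V>2^t\}=\{q_t>1\}$ are open, so $V$ is continuous. By \eqref{pyth}, $V(Tu)\leq2V(u)$, and for $u\neq0$ equality holds exactly when $E_{\tau(u)}u=0$. Moreover,
\begin{equation}\label{tail}
2^{-n}V(T^nu)\to0\qquad(u\in X).
\end{equation}
Indeed, given $t$, (H2) provides $v\in\bigcup\ker T^n$ with $u-v\in U_t$. For large $n$ we then have $T^nu=T^n(u-v)\in U_{t+n}$, that is, $2^{-n}V(T^nu)\leq2^t$.

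Define $\gamma:X\to N$ by
\[
\gamma(u)=\Big(V(u)^2-\tfrac14V(Tu)^2\Big)^{1/2}\frac{E_{\tau(u)}u}{\|E_{\tau(u)}u\|},
\]
with $\gamma(u)=0$ when the square root vanishes. The square root is continuous, and the unit vector is continuous wherever the root is positive. So $\gamma$ is continuous. Identify $(N,\|\cdot\|)$ with $\C^k$ and set
\[
h(u)=\big(2^{-n}\gamma(T^nu)\big)_{n\geq0}.
\]
The squared norms of the coordinates telescope, and \eqref{tail} gives
\begin{equation}\label{norm}
\sum_{j\geq n}\|h(u)_j\|^2=4^{-n}V(T^nu)^2\qquad(n\geq0).
\end{equation}
Thus $h$ takes values in $\ell^2(\C^k)$. Its coordinates and its norm are continuous, so $h$ is continuous. Clearly $h(0)=0$ and $h\circ T=b_k\circ h$.

\medskip
\emph{Step 3: $h$ is injective.}
Suppose that $\gamma(u)=\gamma(u')$ and $V(u)=V(u')=2^t$, and that $v=Tu$ and $v'=Tu'$ satisfy $V(v)=V(v')=2^s$. Put $\delta=t+1-s\geq0$. We claim that
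\begin{equation}\label{contr}
q_t(u-u')\leq\theta^\delta q_s(v-v').
\end{equation}
We have $E_tu=\alpha e$ and $E_tu'=\alpha'e$ with $\alpha,\alpha'\geq0$ and a common vector $e$ with $q_t(e)=1$. The form $D=\theta^\delta q_s-q_{t+1}$ is positive semidefinite by \eqref{mono}. Since $q_t(u)=q_s(v)=1$, and likewise for $u',v'$, \eqref{pyth} gives
\[
\alpha^2=1-\theta^\delta+D(v),\qquad \alpha'^2=1-\theta^\delta+D(v').
\]
The function $y\mapsto(1-\theta^\delta+y^2)^{1/2}$ is $1$-Lipschitz, so
\[
|\alpha-\alpha'|\leq|D(v)^{1/2}-D(v')^{1/2}|\leq D(v-v')^{1/2}.
\]
Hence $q_t(u-u')=(\alpha-\alpha')^2+q_{t+1}(v-v')\leq\theta^\delta q_s(v-v')$, which is \eqref{contr}.

Now let $h(u)=h(u')$. By \eqref{norm}, both $\gamma$ and $V$ agree at $T^nu$ and $T^nu'$ for every $n$. In particular we may assume $u,u'\neq0$. If no $T^nu$ vanishes, we apply \eqref{contr} $n$ times and obtain
\[
q_{\tau(u)}(u-u')\leq4\,\theta^{\,\tau(u)+n-\tau(T^nu)}.
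\]
The exponent tends to $+\infty$ by \eqref{tail}, so $u=u'$. Otherwise let $T^nu$ be the last nonzero point of the orbit. Then $T^nu$ and $T^nu'$ lie on the same ray of $N$ and have the same value of $V$, so they are equal. Again \eqref{contr} gives $u=u'$.

\medskip
\emph{Step 4: $h$ has dense range.}
Let $a\in N$ and $v\in X$, not both zero, and define $t$ by $4^t=\|a\|^2+V(v)^2/4$. Then $q_{t+1}(v)\leq1$, with equality exactly when $a=0$. Choose $c\geq0$ with $q_t(ca)=1-q_{t+1}(v)$, and put $u=(I-E_t)Rv+ca$. Then $Tu=v$ and $q_t(u)=1$, and hence $\gamma(u)=a$. So $h(u)$ is the sequence $a$ followed by $h(v)/2$. By induction, the range of $h$ contains every finitely supported sequence.

\medskip
\emph{Step 5: $h$ is proper.}
Let $\mathcal C\subset\ell^2(\C^k)$ be compact. By \eqref{norm}, the closed set $h^{-1}(\mathcal C)$ lies in some $U_s$. Fix $t\leq s$, and choose $n$ such that $\sum_{j\geq n}\|a_j\|^2\leq4^t$ for all $a\in\mathcal C$. If $h(u)\in\mathcal C$, then $T^nu\in U_{t+n}$. By \eqref{min} there is $w\in U_t$ with $T^nw=T^nu$. Therefore
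\[
h^{-1}(\mathcal C)\subset U_t+\{v\in\ker T^n:q_s(v)\leq4\}.
\]
The last set is compact, because $\ker T^n$ is finite-dimensional. As $t\leq s$ is arbitrary, $h^{-1}(\mathcal C)$ is totally bounded, and hence compact.

A proper continuous map between metric spaces is closed. By Steps 3 and 4, $h$ is then a closed continuous bijection, and so a homeomorphism.
\end{proof}

\section{Chaotic Sets of Elliptic Operators}

Since $BB^*-B^*B=I$, every differential operator with polynomial coefficients has a unique expression
\[
P=\sum a_{lj}B^l(B^*)^j .
\]
Its \emph{symbol} is the polynomial $\sum a_{lj}z^l\bar z^j$. The degree $m$ of the symbol is the \emph{order} of $P$, and the part of degree $m$ is the \emph{principal symbol} $\sigma$. We call $P$ (globally) \emph{elliptic} if $m\geq1$ and $\sigma(z)\neq0$ for $z\neq0$. In that case $k$ denotes the winding number of the curve $\vartheta\mapsto\sigma(e^{i\vartheta})$ about $0$. For $B$ we have $\sigma=z$ and $m=k=1$.

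Throughout this section $P$ is elliptic. Then so are $P-\lambda$, $P^n$ and the formal adjoint $P^*$. Let $\|\cdot\|$ be the $L^2$ norm and $F_r=\{u\in L^2:p_r(u)<\infty\}$. The embedding $F_m\subset L^2$ is compact, with singular values $(n+1)^{-m/2}$. We use two standard facts \cite[\S25]{Shu}.
\begin{itemize}
\item[(E1)] If $u\in L^2$, $r\geq0$, and the distribution $Pu$ lies in $F_r$, then $u\in F_{r+m}$ and $p_{r+m}(u)\leq C_r(p_r(Pu)+\|u\|)$.
\item[(E2)] $P:F_m\to L^2$ is Fredholm, and $PF=F\cap(\ker P^*)^\perp$.
\end{itemize}
By (E1), all $L^2$ eigenfunctions lie in $F$, and the seminorms $\|P^nu\|$ define the topology of $F$. The polynomial $\sigma$ is a product of $m$ factors $\alpha z+\beta\bar z$ with $|\alpha|\neq|\beta|$. Each can be deformed through such factors to $z$ or to $\bar z$. Terms of lower order are compact from $F_m$ to $L^2$, and $B$, $B^*$ have indices $1$, $-1$. This gives the familiar formula
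\begin{equation}\label{index}
\dim\ker(P-\lambda)-\dim\ker(P^*-\bar\lambda)=k\qquad(\lambda\in\C).
\end{equation}

\begin{theorem}\label{dich}
For an elliptic operator $P$ on $F$, the following are equivalent.
\begin{itemize}
\item[(a)] $P$ has a Li-Yorke pair.
\item[(b)] Every complex number is an eigenvalue of $P$.
\item[(c)] There is a closed invariant subspace $M\subset F$ on which $P$ is conjugate to $b_j$ for some $j\geq1$.
\item[(d)] There is an invariant linear subspace $S$ such that $S\setminus\{0\}$ is a chaotic set. Moreover, there are two sets of integers of upper density one such that, for all distinct $u,v\in S$, the distance $\rho(P^nu,P^nv)$ tends to $0$ along the first and to $2=\operatorname{diam}F$ along the second.
\end{itemize}
These conditions hold whenever $k>0$. If they fail, then for each $u\in F$ either the orbit of $u$ spans a finite-dimensional space or $\|P^nu\|^{1/n}\to\infty$.
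\end{theorem}

\begin{proof}
By \eqref{index}, $k>0$ implies (b). Clearly (d) implies (a). Also (c) implies (a), since a point with dense orbit in $M$ forms a Li-Yorke pair with $0$.

\medskip
\emph{A right inverse.} Put
\[
Y=\bigcap_nP^nF,\qquad N=Y\cap\ker P,\qquad K=Y\cap\bigcup_n\ker P^n,
\]
and let $M$ be the closure of $K$ in $F$. By (E2) for the powers of $P$, the space $Y$ is closed in $F$ for the $L^2$ norm. For $v\in Y$, the sets $P^{-1}(v)\cap P^nF$ form a decreasing sequence of nonempty finite-dimensional affine spaces. They have a common point, so $PY=Y$. Let $R_0v$ be the unique preimage of $v$ in $Y$ that is orthogonal to $N$. Then
\begin{equation}\label{gain}
p_m(R_0v)\leq C\|v\|\qquad(v\in Y).
\end{equation}
If not, there are $u_i\in Y\cap N^\perp$ with $p_m(u_i)=1$ and $\|Pu_i\|\to0$. A subsequence converges in $L^2$, and then in $F_m$ by (E1). The limit is a nonzero element of $N\cap N^\perp$, which is impossible.

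Since $P^nR_0=P^{n-1}$, the map $R_0$ is also continuous for the topology of $F$. We have $K=\sum_{n\geq0}R_0^nN$. Hence $M\subset Y$ is invariant under both $P$ and $R_0$.

\medskip
\emph{(b) implies (c).} Take eigenvectors $u_i$ with $\|u_i\|=1$ and nonzero eigenvalues tending to $0$. They lie in $Y$, and they are bounded in $F_m$ by (E1). Any $L^2$ limit point is a unit vector in $N$. So $j=\dim N\geq1$, and $P|_M$ satisfies (H1) and (H2).

For (H3) we use the pole-shifting theorem \cite[\S5.1]{Son}: if $A:Z\to Z$ and $G:N\to Z$ are linear maps of finite-dimensional spaces and $\sum_nA^nGN=Z$, then $A+GL$ is nilpotent for some linear $L:Z\to N$.

By \eqref{gain}, $R_0$ extends to a compact operator on the $L^2$ closure $H$ of $K$. Let $\Pi$ be its Riesz projection for the part of the spectrum in $|\mu|\geq1$. The space $Z=\Pi H$ is finite-dimensional, so $Z=\Pi K=\sum_nR_0^n\Pi N$. Choose $L:Z\to N$ with $R_0|_Z+\Pi L$ nilpotent, and put $R=R_0+L\Pi$. On the invariant subspace $\ker\Pi$ we have $R=R_0$, and on $H/\ker\Pi$ the operator $R$ induces a nilpotent map. So $R$ has spectral radius less than $1$ on $H$. Also $RM\subset M$ and $PR=I$ on $M$. Thus (H3) holds, and Theorem \ref{model} gives (c).

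\medskip
\emph{(b) implies (d).} We keep $M$ and $R$, and use a category argument of the kind found in \cite{BBMP}. Fix $0\neq e\in N$. For $1<|\lambda|<1/\eta$, with $\eta$ as in (H3), the series $e_\lambda=\sum_n\lambda^nR^ne$ converges in $M$. It satisfies $Pe_\lambda=\lambda e_\lambda$ and $(I-RP)e_\lambda=e\neq0$.

Let $\mathcal P_d$ be the compact set of polynomials of degree at most $d$ whose largest coefficient has modulus $1$. Let $G_d$ be the set of $u\in M$ such that, for some integer $l>d^2$,
\[
\rho(P^nu,0)<1/d\qquad(l/d\leq n\leq l).
\]
Let $G_d'$ be the set of $u\in M$ such that, for some integer $l>d^2$,
\[
\|P^n\chi(P)u\|>d\qquad(l/d\leq n\leq l,\ \chi\in\mathcal P_d).
\]
Both sets are open, and $G_d$ is dense because it contains $K$. Let $w$ be a sum of $d+1$ vectors $e_\lambda$ with distinct eigenvalues. These vectors are independent, and no $\chi\in\mathcal P_d$ vanishes at all their eigenvalues. Hence $\|P^n\chi(P)w\|\to\infty$ uniformly on $\mathcal P_d$. So $G_d'$ contains $K+\varepsilon w$ for every $\varepsilon>0$, and it is dense.

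By Baire's theorem and (c), some $u\in\bigcap_d(G_d\cap G_d')$ has a dense orbit in $M$. Let $S$ be the span of this orbit. There is a set of upper density one along which $P^n\chi(P)u\to0$ for every polynomial $\chi$. There is another along which $\|P^n\chi(P)u\|\to\infty$ for every $\chi\neq0$. Since $p_r\geq\|\cdot\|$, this gives the two limits in (d). Nonzero points of $S$ have unbounded orbits, so they are not periodic. They are nonwandering because periodic points are dense in $M$.

\medskip
\emph{The case where (b) fails.} Let $P-\lambda_0$ be injective. The argument for \eqref{gain} gives $p_m(u)\leq C\|(P-\lambda_0)u\|$. So there is a compact operator $L$ on $L^2$ with $L(P-\lambda_0)u=u$ for $u\in F$. An orbit $u_n=P^nu$ then satisfies $(I+\lambda_0L)u_n=Lu_{n+1}$.

Suppose that $\liminf\beta^{-n}\|u_n\|<\infty$ for some $\beta>1$. Let $\Pi_0$ be the Riesz projection of $L$ for a small disc about $0$. Its kernel is finite-dimensional. If the disc is small enough, then $\Lambda=(I+\lambda_0L)^{-1}L$ is defined on the range of $\Pi_0$ and has spectral radius less than $1/\beta$. From $\Pi_0u_i=\Lambda^n\Pi_0u_{i+n}$ we get $\Pi_0u_i=0$ for every $i$. So the orbit spans a finite-dimensional space. This proves the last assertion of the theorem.

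In particular, if $P^{n_i}u\to0$ for some $n_i\to\infty$, then the orbit of $u$ spans a finite-dimensional space on which $P^{n_i}\to0$. The spectral radius there is less than $1$, so $P^nu\to0$. Applying this to differences of points, we see that (a) fails.
\end{proof}

We next determine when the model fills the whole space.

\begin{theorem}\label{rigid}
An elliptic operator $P$ has a dense orbit in $F$ if and only if $k\geq1$ and $(F,P)$ is conjugate to $(\ell^2(\C^k),b_k)$.
\end{theorem}

The proof rests on the following lemma, in which $N,K,M,R_0$ are as above.

\begin{lemma}\label{volt}
Suppose that $P^*$ has no eigenvalue, and let $H_0=K^\perp\subset L^2$. There is a compact operator $W$ on $H_0$, with no nonzero spectrum and with singular values $s_n(W)=O(n^{-m/2})$, such that
\begin{equation}\label{dual}
\langle Pu,Wf\rangle=\langle u,f\rangle\qquad(u\in F,\ f\in H_0).
\end{equation}
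If $H_0=\{0\}$, then $k\geq1$ and $(F,P)$ is conjugate to $b_k$.
\end{lemma}

\begin{proof}
By (E2) and \eqref{index}, $Y=F$ and $\dim N=k$. By \eqref{gain}, $R_0$ extends to $L^2$ with singular values $O(n^{-m/2})$. It preserves $K$, so we may put $W=R_0^*|_{H_0}$. Since $R_0Pu-u\in N$, we have \eqref{dual}, which says that $P^*Wf=f$ as distributions. A nonzero eigenvalue of $W$ would thus give an eigenvalue of $P^*$. So the compact operator $W$ has no nonzero spectrum.

Now let $H_0=\{0\}$. Given $u\in F$ and $n$, choose $v_i\in K$ with $v_i\to P^nu$ in $L^2$. Put $u_i=u+R_0^n(v_i-P^nu)$. Then $P^nu_i=v_i$, so $u_i\in K$. Also $\|P^l(u_i-u)\|\to0$ for $0\leq l\leq n$. Hence $M=F$, and in particular $N\neq\{0\}$. The proof that (b) implies (c) used (b) only to obtain $N\neq\{0\}$, so it gives the conjugacy, with $j=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $u$ have a dense orbit. If $P^*f=\lambda f$ with $f\neq0$, then the sequence $\langle P^nu,f\rangle=\bar\lambda^n\langle u,f\rangle$ would be dense in $\C$, which is impossible. So Lemma \ref{volt} applies. For $f\in H_0$, \eqref{dual} gives
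\[
|\langle P^iu,f\rangle|\leq\|P^{i+n}u\|\,\|W^nf\|.
\]
The first factor is bounded along a subsequence, and the second tends to $0$. So $f$ is orthogonal to the orbit of $u$, and $f=0$. The lemma now gives the conjugacy. The converse holds because $b_k$ has a dense orbit.
\end{proof}

Finally, we give criteria in terms of the symbol. The Jacobian $J=|\partial_z\sigma|^2-|\partial_{\bar z}\sigma|^2$ of $\sigma$ is homogeneous, and on the unit circle it equals $m|\sigma|^2\frac d{d\vartheta}\arg\sigma(e^{i\vartheta})$. We say that $\sigma$ has a \emph{one-way ray} if, for some $\zeta$ with $|\zeta|=1$, either $J>0$ on all of $\sigma^{-1}(\zeta)$ or $J<0$ on all of it. The set $\sigma^{-1}(\zeta)$ may be empty. In other words, all crossings of some ray from $0$ by the curve $\sigma(e^{i\vartheta})$ are transversal and have the same direction. The signed number of these crossings is $k$.

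\begin{theorem}\label{symb}
Let $P$ be elliptic, and suppose that $\sigma$ has a one-way ray.
\begin{itemize}
\item[(i)] $P$ is Li-Yorke chaotic if and only if $k>0$.
\item[(ii)] For $k>0$, $(F,P)$ is conjugate to $b_k$ if and only if $P^*$ has no eigenvalue.
\end{itemize}
\end{theorem}

The proof combines a commutator estimate in the manner of H\"ormander with Keldysh's method for completeness theorems (see \cite[Ch.~V]{GK}).

\begin{proof}
\emph{An estimate.} Let $\Gamma$ be a compact subset of the unit circle with $J>0$ on $\sigma^{-1}(\Gamma)$. We claim that there is $c>0$ with
\begin{equation}\label{sub}
\|(P-\lambda)^*g\|\geq c\|g\|\qquad(g\in F_m,\ \lambda/|\lambda|\in\Gamma,\ |\lambda|\text{ large}).
\end{equation}
The Bargmann transform $\psi_n\mapsto w^n/\sqrt{n!}$ is unitary from $L^2$ onto the space of entire functions in $L^2(\nu)$, where $\nu$ has density $\pi^{-1}e^{-|w|^2}$ on $\C$. It turns $B$ into $d/dw$ and $B^*$ into multiplication by $w$ \cite{Bar}. So if $A$ has symbol $a$ and $g\in F$ has transform $G$, then
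\[
\langle Ag,g\rangle=\int a(\bar w)|G(w)|^2\,d\nu(w).
\]
A lower bound for a real symbol is thus a lower bound for the operator. By the commutation relation, a product of operators with symbols $a_1,a_2$ has symbol $\sum_n\frac{(-1)^n}{n!}\partial_{\bar z}^na_1\,\partial_z^na_2$.

Take $A=P-\lambda$, with symbol $a$, and let $0<\varepsilon\leq1$. Then $\|A^*g\|^2\geq\langle(AA^*-(1-\varepsilon)A^*A)g,g\rangle$. The operator on the right has the real symbol
\[
\varepsilon|a|^2+(1-\varepsilon)|\partial_za|^2-|\partial_{\bar z}a|^2+O\big((1+|z|)^{2m-4}\big).
\]
The remainder is uniform in $\lambda$ and $\varepsilon$, and is absent if $m=1$. Substitute $\lambda=r^m\zeta$ with $\zeta\in\Gamma$, $z=ry$ and $\varepsilon=\kappa/r^2$. For fixed $\kappa$ and large $r$ the symbol becomes
\[
r^{2m-2}\Big(\kappa|\sigma(y)-\zeta|^2+J(y)+O\big(r^{-1}(1+|y|)^{2m}\big)\Big).
\]
We can fix $\kappa\geq1$ and $c_1>0$ so that $\kappa|\sigma(y)-\zeta|^2+J(y)\geq c_1(1+|y|)^{2m}$ on $\C\times\Gamma$. For large $|y|$ this follows from ellipticity. For bounded $y$ it follows by compactness, since $J>0$ wherever $\sigma(y)=\zeta$. This proves \eqref{sub} on $F$, and by density on $F_m$.

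\medskip
\emph{Proof of (i).} If $k>0$, apply Theorem \ref{dich}. If $k\leq0$, then $J<0$ on $\sigma^{-1}(\zeta)$ for the one-way ray. The operator $P^*$ has principal symbol $\bar\sigma$, with Jacobian $-J$. So \eqref{sub}, applied to $P^*$ and $\Gamma=\{\bar\zeta\}$, shows that $P-r\zeta$ is injective for large $r$. By Theorem \ref{dich} there is no Li-Yorke pair.

\medskip
\emph{Proof of (ii).} We have seen that a dense orbit excludes eigenvalues of $P^*$. Conversely, suppose that $P^*$ has none, and take $f\in H_0$ as in Lemma \ref{volt}. The $L^2$-valued function $g(\mu)=W(I-\mu W)^{-1}f$ is entire and satisfies
\begin{equation}\label{res}
(P^*-\mu)g(\mu)=f .
\end{equation}
By (E1), $g(\mu)\in F_m$. Call a point $\zeta$ of the unit circle \emph{good} if $J>0$ on $\sigma^{-1}(\zeta)$. The good points form an open set, which is nonempty because $k>0$. By \eqref{sub}, $g$ is bounded on the ray through $\bar\zeta$ for every good $\zeta$. We show that $g$ is bounded on $\C$.

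If $m\leq2$, then $k>0$ forces $|\alpha|>|\beta|$ in every factor $\alpha z+\beta\bar z$ of $\sigma$. So the argument of $\sigma(e^{i\vartheta})$ has positive derivative, and \eqref{sub} applies with $\Gamma$ the whole circle.

If $m\geq3$, then $W$ is of trace class and $\det(I-\mu W)=1$. The resolvent bound for trace class operators \cite[Theorem V.5.1]{GK} gives
\[
\|(I-\mu W)^{-1}\|\leq\frac{\prod_n(1+|\mu|s_n(W))}{|\det(I-\mu W)|}\leq\exp(C|\mu|^{2/m}).
\]
So $g$ has order at most $2/m$. Also $g$ is bounded on two rays that cut the plane into sectors of opening less than $\pi m/2$. For $m\geq4$, any two distinct good points provide such rays. For $m=3$ we use $\zeta$ and $-\zeta$, which are good together because $\sigma$ is odd. By the Phragm\'en--Lindel\"of theorem, $g$ is bounded.

By Liouville's theorem $g$ is constant, and then \eqref{res} forces $g=0$ and $f=0$. So $H_0=\{0\}$, and Lemma \ref{volt} completes the proof.
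\end{proof}

\begin{corollary}
Let $c\neq0$, and let the terms of lower order be arbitrary polynomials in $B$ and $B^*$.
\begin{itemize}
\item[(i)] For $j+l\geq1$, the operator $c(B^*)^jB^l+(\text{lower order})$ is Li-Yorke chaotic on $F$ if and only if $l>j$.
\item[(ii)] For $m\geq1$, the operator $cB^m+(\text{lower order})$ on $F$ is conjugate to $b_m$.
\end{itemize}
\end{corollary}

\begin{proof}
The principal symbol $cz^l\bar z^j$ has a one-way ray and winding number $l-j$. This gives (i).

For (ii) we must show that $P^*$ has no eigenvalue. Under the Bargmann transform, $(P-\lambda)u=0$ becomes
\[
U^{(m)}+\sum_{l<m}a_l(w)U^{(l)}=0,\qquad\deg a_l\leq m-1-l.
\]
This equation has $m$ independent entire solutions. Let $r\geq1$ and $\omega=r^{1-1/m}$. On the disc $|w|\leq r$ we have $|a_l|\leq C\omega^{m-l}$. So the vector $(\omega^{-l}U^{(l)})_{l<m}$ solves a first order system whose matrix has norm at most $C\omega$ there. Gronwall's inequality gives $|U(w)|\leq C_U\exp(Cr^{2-1/m})$ on the disc. Hence every solution lies in $L^2(\nu)$, and by (E1) it comes from an element of $F$. Thus $\dim\ker(P-\lambda)=m=k$, and \eqref{index} gives $\ker(P^*-\bar\lambda)=\{0\}$.
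\end{proof}

\section{Remarks}

The fixed points of $b_k$ form a space homeomorphic to $\C^k$, so the maps $b_k$ are pairwise non-conjugate. By Theorem \ref{rigid}, two elliptic operators with dense orbits are therefore conjugate exactly when their winding numbers agree. The powers $B,B^2,B^3,\dots$ form a complete list of representatives. For all these operators $M=F$, so the subspace $S$ constructed for Theorem \ref{dich}(d) is dense in $F$.

Theorem \ref{model} also applies to $\mu$ times the backward shift on $\ell^2$ whenever $|\mu|>1$. That these operators are conjugate to one another is due to \cite{HLC}. Corollary \ref{corB} places $B$ in the same class. The shift on $\C^{\mathbb N}$ with the product topology, also discussed in \cite{DFLM}, lies outside it. Each nonempty open set is mapped onto the whole space by some iterate of that shift, whereas the iterates of $b$ map balls to bounded sets.

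No conjugacy in Corollary \ref{corB} can be linear, or uniformly continuous in both directions. A uniformly continuous map from $\ell^2$ to $F$ sends the unit ball to a bounded set, and $F$ has no nonempty bounded open set.

Theorems \ref{dich} and \ref{rigid} hold for all elliptic operators, but the criteria of Theorem \ref{symb} are proved only when $\sigma$ has a one-way ray. We do not know whether this hypothesis can be removed.

\end{document}
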